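# Moments of Borcherds forms

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $M$ be an even lattice of signature $(n,2)$, let $D$ be the associated Hermitian domain, and let $X=\Gamma_M\backslash D$, with invariant probability measure $\mu$. For a modular form $F$ on $X$, put
$$\kappa(F)=-\int_X\log\|F\|^2\,d\mu. \tag{0.1}$$
Suppose that $\Psi(f)$ is the Borcherds form [3] of weight $c_0(0)/2$ attached to a vector valued form $f$ with coefficients $c_\gamma(m)$, $\gamma\in M^\sharp/M$. We take $n\ge3$, and when quoting Kudla's paper [14] we keep the class number one hypothesis of its introduction. He proved that
$$\kappa(\Psi(f))=\sum_\gamma\sum_{m\ge0}c_\gamma(-m)\,\kappa_\gamma(m), \tag{0.2}$$
where the $\kappa_\gamma(m)$ come from the derivative of an Eisenstein series, and that
$$\sum_\gamma\sum_{m>0}c_\gamma(-m)\deg Z(m,\gamma)=c_0(0)\operatorname{vol}(X). \tag{0.3}$$
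Here the $Z(m,\gamma)$ are the Heegner divisors, and degrees and volumes are taken positive.

Both formulas concern averages. When the discriminant of $M$ is large, $X$ has very large volume. Formula (0.2) does not say whether $\log\|\Psi(f)\|^2$ is near its mean at a typical point, and (0.3) does not prevent all the zeros from lying in a negligible part of $X$. In this paper we settle both questions for holomorphic forms, uniformly in the lattice and the weight, and with the best possible range of moments.

The result holds for all holomorphic modular forms on all irreducible bounded symmetric domains $D$ of rank at least $2$. Let $G$ be the identity component of $\operatorname{Aut}(D)$, and let $h+1$ be the weight of the canonical bundle:

| $G$ (up to isogeny) | $SO(n,2)$ | $Sp_{2g}(\mathbb R)$ | $SU(l,m)$ | $SO^*(2m)$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $h$ | $n-1$ | $g$ | $l+m-1$ | $2m-3$ | $11$ | $17$ |

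Let $\Gamma\subset G$ be any lattice, cocompact or not and possibly with torsion, and put $X=\Gamma\backslash D$.

**Theorem I.** *For $1\le p<h$ there is a constant $C$, depending only on $D$ and $p$, such that*
$$\int_X\big|\log\|F\|^2+\kappa(F)\big|^p\,d\mu\le C\,k^p$$
*for every lattice $\Gamma$ and every nonzero holomorphic modular form $F$ of weight $k>0$ for $\Gamma$. In the orthogonal and Siegel cases the range of $p$ cannot be enlarged: for $p=h$ the integral can be infinite.*

Thus, for a holomorphic Borcherds form and $1\le p<n-1$, the pointwise estimate
$$\Big|\log\|\Psi(z,f)\|^2+\sum_\gamma\sum_{m\ge0}c_\gamma(-m)\kappa_\gamma(m)\Big|\le T\,c_0(0)$$
holds outside a set of measure $O(T^{-p})$, with a constant independent of $M$ and $f$.

The second result concerns zeros. Write $\operatorname{div}F=\sum m_iZ_i$, where the $Z_i$ are the $\Gamma$-orbits of irreducible components in $D$. Let $d$ be the Kobayashi distance, and for $A\subset X$ let $A'=\{z: d(z,A)\le1\}$.

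**Theorem II.** *Let $1<p<h$, and let $F$ be as in Theorem I. With constants depending only on $D$ and $p$:*

(i) $\sum_i m_i^p\deg Z_i\le C\,k^p\operatorname{vol}(X)$.

(ii) *The fraction of the degree of $\operatorname{div}F$ lying over a Borel set $A$ is at most $C\mu(A')^{1-1/p}$.*

(iii) *The set of points at distance more than $R$ from $\operatorname{div}F$ has measure at most $Ce^{-pR}$.*

In particular, (0.3) is the first member of a family of relations. If $c_\gamma(-m)\ge0$ for all $m>0$, then
$$\sum_\gamma\sum_{m>0}c_\gamma(-m)^p\deg Z(m,\gamma)\le C\,c_0(0)^p\operatorname{vol}(X),\qquad 1\le p<n-1. \tag{0.4}$$

As an illustration, take $n=3$. Theorem I bounds all moments of order less than $2$, simultaneously on all Siegel and paramodular threefolds. On the other hand, the function $\log\|\Delta_5\|^2$, whose mean is evaluated in [14, §5], has infinite variance.

Both theorems rest on a concentration inequality.

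**Theorem III.** *For $0<p<h$ there is a constant $C$, depending only on $D$ and $p$, such that*
$$\int_X e^{p|\phi-m|}\,d\mu\le C$$
*for every lattice $\Gamma$ and every $1$-Lipschitz function $\phi$ on $(X,d)$ with median $m$.*

The mean value (0.1) was studied for curves by Rohrlich [20], and for the Green functions of individual Heegner divisors by Bruinier and Kühn [4]. These formulas enter the computation of arithmetic volumes [11] and the proof of Picard rank jumps for K3 surfaces [21]; see [12] for the integral theory of Borcherds forms. On one fixed compact $X$, all moments are bounded by Tian's estimate [22], but the constants depend on $X$. Zeros of random sections in towers are treated in [23]. We know of no earlier bound of the type of Theorem I that is uniform in $\Gamma$. Exponential concentration with *some* exponent follows from a spectral gap, as in Gromov and Milman [8]. What matters in Theorem III is the exponent $h$, which is that of the distance into a cusp.

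The main idea is as follows. By the three circles theorem, a large negative value of $\log\|F\|$ can decay no faster than $e^{-d}$ at distance $d$. Roughly speaking, then, $\log\big|\log\|F\|\big|$ is $1$-Lipschitz, and Theorem I follows from Theorem III. If Theorem III failed, a random walk started from the measure $e^{p\phi}\mu$ would produce, in the limit, a stationary measure with positive drift and with entropy at most $p$ times the drift. A theorem of Nevo and Zimmer [19] forces the entropy to be at least that of a flag variety, and this gives $p\ge h$.

Several ingredients have precedents. The application of [19] to Cesàro limits of random walks is borrowed from Frączyk and Gelander [6]; a quantitative theory is developed in [7]. Lemma 2.4 is modeled on the entropy calculus of Kaimanovich and Vershik [13] and on Guivarc'h's inequality [9]. The combination of Jensen's inequality with property (T) follows Nevo [17].

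Our results are archimedean, and they do not address the conjectures about integral models in [14, §6]. The constants come from a compactness argument and are not effective.

### Contents

§1. Bounded symmetric domains
§2. An entropy inequality
§3. Concentration of Lipschitz functions
§4. Moment estimates
§5. Inequalities for degrees
§6. Examples
§7. Speculations

## §1. Bounded symmetric domains

In this section we fix notation and recall standard facts, for which see [5] and [15]. Throughout, $C$ and $c$ denote positive constants that depend only on $D$ and on the exponents under discussion.

Let $D\subset\mathbb C^n$ have rank $r\ge2$, and take it in its Harish-Chandra realization. The group $G$ is connected and simple, with trivial center and real rank $r$. The stabilizer $K$ of the origin $o$ acts linearly and contains the scalar rotations. There are vectors $e_1,\dots,e_r$ and a Cartan subspace $\mathfrak a=\mathbb R^r$ such that every point of $D$ has the form
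$$z=k\exp(t_1,\dots,t_r)\,o=k\sum_i\tanh(t_i/2)\,e_i,\qquad k\in K .$$
The domain $D$ is the unit ball of the complex norm $|z|=\max_i|\tanh(t_i/2)|$. The Kobayashi distance is the $G$-invariant metric with
$$d(o,z)=\max_i|t_i|,\qquad\text{so that}\quad |z|=\tanh\big(d(o,z)/2\big). \tag{1.1}$$
We write $B(z,R)$ for closed balls, and $B_R=B(o,R)$.

The positive restricted roots are:

- $t_i$, with multiplicity $1$;
- $\frac12(t_i\pm t_j)$ for $i<j$, with multiplicity $a$;
- $\frac12t_i$, with multiplicity $2b\ge0$.

In these terms
$$h=1+a(r-1)+b. \tag{1.2}$$

Put $\psi(z)=2\sum_i\log\cosh(t_i/2)$. Then $e^{(h+1)\psi}$ is a constant multiple of the Bergman kernel on the diagonal, the form $\omega=dd^c\psi$ is an invariant Kähler form, and
$$0\le\psi(z)\le r\,d(o,z). \tag{1.3}$$
In the orthogonal case, $\omega$ is the form $-\Omega$ of [14]. We compute volumes with $\omega^n$ and degrees with $\omega^{n-1}$, both in the orbifold sense. We have $\operatorname{vol}(B_R)\le Ce^{c_1R}$, with $c_1$ depending only on $D$.

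A *holomorphic modular form of weight $k$* is a holomorphic function $F$ on $D$ such that $\|F\|^2=|F|^2e^{-k\psi}$ is $\Gamma$-invariant and has moderate growth:
$$\log\|F(z)\|\le C_F\big(1+d(o,z)\big). \tag{1.4}$$
For forms of rational weight with multiplier of finite order, and in particular for holomorphic Borcherds forms, (1.4) is automatic. This follows from the arithmeticity of $\Gamma$ [16], reduction theory, and the Koecher principle [1, §10]. Rescaling the Petersson norm does not affect our statements.

Let $Y=\Gamma\backslash G$, with invariant probability measure $dy$. We regard functions on $X$ as functions on $D$, and as functions on $Y$ via $y\mapsto yo$. Let $\tau$ be a $\Gamma$-invariant Radon measure on $D$, and let $\chi\ge0$ on $D$ and $\phi\ge0$ on $X$ be Borel functions. Unfolding gives
$$\int_Y\int_D\chi(y^{-1}z)\,\phi(z)\,d\tau(z)\,dy=\frac{\int_D\chi\,\omega^n}{\operatorname{vol}(X)}\int_X\phi\,d\tau. \tag{1.5}$$

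Finally, let $\pi$ be the representation of $G$ on $L^2(Y)$, and let $L_0^2(Y)$ be the orthogonal complement of the constants.

**Lemma 1.1.** *Let $\sigma$ be a symmetric probability measure on $G$ with bounded density and compact support. There is a $\theta<1$, independent of $\Gamma$, such that $\pi(\sigma)$ has norm at most $\theta$ on $L^2_0(Y)$.*

*Proof.* Otherwise there are lattices $\Gamma_i$ and unit vectors $v_i\in L^2_0(\Gamma_i\backslash G)$ with
$$\int\|\pi(g)v_i-v_i\|^2\,d(\sigma*\sigma)(g)=2-2\|\pi(\sigma)v_i\|^2\to0 .$$
The density of $\sigma*\sigma$ is continuous, and positive at the identity. Average the inequality
$$\|\pi(g)v_i-v_i\|\le\|\pi(gg')v_i-v_i\|+\|\pi(g')v_i-v_i\|$$
over $g'$ near the identity. This shows that the left side tends to $0$ uniformly for $g$ near the identity, and hence uniformly on compact sets. That contradicts property (T) for $G$; see [2, §1.6]. ∎

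We let $\beta$ denote the normalized Haar measure on $\{g: go\in B_1\}$.

## §2. An entropy inequality

For probability measures $\lambda,\lambda'$ on a compact metrizable space, the relative entropy is
$$H(\lambda\,|\,\lambda')=\int\log\frac{d\lambda}{d\lambda'}\,d\lambda,$$
with value $+\infty$ if $\lambda$ is not absolutely continuous with respect to $\lambda'$. It is nonnegative, jointly convex, and jointly lower semicontinuous for the weak topology. It does not increase when both measures are pushed forward by a measurable map.

Let $\sigma$ be a probability measure on $G$ that is *admissible*, meaning that it is absolutely continuous and its support generates $G$ as a semigroup. For a probability measure $\lambda$ on a compact metrizable $G$-space, set
$$J(\lambda)=\int_G H(g\lambda\,|\,\sigma*\lambda)\,d\sigma(g). \tag{2.1}$$
The functional $J$ is convex, and it is lower semicontinuous by Fatou's lemma. If $\lambda$ is *stationary*, that is, if $\sigma*\lambda=\lambda$, then $J(\lambda)$ is the Furstenberg entropy. We need the following case of [19, Theorem 1].

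**Theorem 2.1 (Nevo–Zimmer).** *Let $G$ be a connected simple Lie group with finite center and real rank at least $2$, and let $\sigma$ be admissible. Let $\lambda$ be an ergodic stationary probability measure that is not $G$-invariant. Then there are a proper parabolic subgroup $Q$ and a measurable equivariant map, defined $\lambda$-almost everywhere, to $G/Q$.*

For $t>0$ put
$$g_t=\exp(t,\dots,t),\qquad \sigma_t=\beta*\delta_{g_t}*\beta .$$
This measure is bi-$K$-invariant and has bounded density. It is symmetric, because $g_t^{-1}$ is conjugate to $g_t$ under $K$. Its support is symmetric and has interior points, so $\sigma_t$ is admissible. On the support we have $d(o,go)\le t+2$.

A $\sigma_t$-stationary measure is $K$-invariant. The only one on $G/Q$ is therefore the $K$-invariant probability measure $m_Q$.

**Lemma 2.2.** *There is a constant $C_0$ such that, for $\sigma=\sigma_t$ and every proper parabolic subgroup $Q$,*
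$$J(m_Q)\ge ht-C_0.$$

*Proof.* We may take $Q$ to be one of the finitely many standard parabolic subgroups. Its nilradical $\mathfrak n_Q$ contains that of a maximal one. Hence, for some $j\ge1$, it contains all root spaces whose root is positive on the vector $(1,\dots,1,0,\dots,0)$ with $j$ ones. In particular, it contains the root spaces of
$$t_1,\qquad \tfrac12(t_1+t_i)\quad(i>1),\qquad \tfrac12t_1 .$$
Counted with multiplicity, the values of these roots on $(1,\dots,1)$ add up to $h$, by (1.2). All other positive roots are nonnegative on this vector.

Give the exterior algebra of $\mathfrak g$ the inner product defined by the Cartan involution. Let $v$ be a unit vector spanning the top exterior power of $\mathfrak n_Q$. By the preceding paragraph, $g_tv=e^{h_Qt}v$ with $h_Q\ge h$. The Jacobian of $g$ at the point $kQ$, with respect to $m_Q$, is $\|gkv\|^{-1}$. Therefore
$$H(gm_Q\,|\,m_Q)=\int_K\log\|gkv\|\,dk .$$
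Since $\beta$ is right $K$-invariant, it follows that
$$J(m_Q)=\iint\log\|b_1g_tb_2v\|\,d\beta(b_1)\,d\beta(b_2).$$

The element $b_1$ lies in a fixed compact set, and $g_t$ is self-adjoint. Thus
$$\|b_1g_tb_2v\|\ge c\,|\langle g_tb_2v,v\rangle|\ge c\,e^{ht}\,|\langle b_2v,v\rangle| .$$
The function $g\mapsto\langle gv,v\rangle$ is real analytic and not identically zero, so the logarithm of its absolute value is locally integrable. The lemma follows. ∎

For the rest of this section and the next, fix $0<p<h$. Choose $t$ so large that
$$\eta:=\frac{ht-C_0}{t+2}>p, \tag{2.2}$$
and put $\sigma=\sigma_t$.

Let $\Xi$ be the space of $1$-Lipschitz functions $\xi$ on $D$ with $\xi(o)=0$. It is compact and metrizable for locally uniform convergence, and $G$ acts continuously on it by
$$(g\xi)(z)=\xi(g^{-1}z)-\xi(g^{-1}o).$$
We have the cocycle relation
$$\xi\big((g_2g_1)^{-1}o\big)=\xi(g_1^{-1}o)+(g_1\xi)(g_2^{-1}o). \tag{2.3}$$
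The *drift* of a probability measure $\lambda$ on $\Xi$ is
$$\ell(\lambda)=-\iint\xi(g^{-1}o)\,d\sigma(g)\,d\lambda(\xi).$$
It is continuous and affine in $\lambda$, and $|\ell(\lambda)|\le t+2$.

**Lemma 2.3.** *If $\lambda$ is stationary, then $J(\lambda)\ge\eta\,\ell(\lambda)$.*

*Proof.* Disintegrate $\lambda$ over the invariant sets into ergodic stationary measures $\lambda_s$. Then $g\lambda$ disintegrates into the $g\lambda_s$, over the same measure on the base. So $J(\lambda)$ is the average of the $J(\lambda_s)$; cf. [18]. The same is true of $\ell$, and we may assume that $\lambda$ is ergodic.

If $\lambda$ is invariant, then (2.3) shows that $g\mapsto\int\xi(g^{-1}o)\,d\lambda$ is a homomorphism to $\mathbb R$. Since $\sigma$ is symmetric, $\ell(\lambda)=0$.

If $\lambda$ is not invariant, then by Theorem 2.1 it has a factor $(G/Q,m_Q)$ with $Q$ proper. Hence
$$J(\lambda)\ge J(m_Q)\ge\eta(t+2)\ge\eta\,\ell(\lambda).\qquad∎$$

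Call a probability measure $\nu$ on $\Xi$ *$p$-conformal* if
$$\frac{d(g\nu)}{d\nu}(\xi)=e^{p\,\xi(go)}\qquad\text{for all }g\in G. \tag{2.4}$$
For such a measure put $\nu_j=\sigma^{*j}*\nu$ and $\bar\nu_N=\frac1N\sum_{j=0}^{N-1}\nu_j$. These averages satisfy an inequality in the direction opposite to Lemma 2.3.

**Lemma 2.4.** *If $\nu$ is $p$-conformal, then $J(\bar\nu_N)\le p\,\ell(\bar\nu_N)$.*

*Proof.* For $g$ in a compact set, the densities of $\nu_j$ and $g\nu_j$ with respect to $\nu$ are bounded above and below by positive constants. So all the quantities below are finite. Put $E_j=H(\nu_j\,|\,\nu)$.

Write the density of $g\nu_j$ with respect to $\nu$ as its density with respect to $\nu_{j+1}$, multiplied by $d\nu_{j+1}/d\nu$. This gives
$$\int H(g\nu_j\,|\,\nu)\,d\sigma(g)=J(\nu_j)+E_{j+1}.$$
On the other hand, by (2.4),
$$H(g\nu_j\,|\,\nu)=H(\nu_j\,|\,g^{-1}\nu)=E_j-p\int\xi(g^{-1}o)\,d\nu_j(\xi).$$
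Comparing the two, we find
$$J(\nu_j)=p\,\ell(\nu_j)+E_j-E_{j+1}.$$
Now sum over $j<N$. Since $E_0=0$ and $E_N\ge0$, the result follows from the convexity of $J$. ∎

**Proposition 2.5.** *For every $\varepsilon>0$ there is an $N\ge1$ such that every $p$-conformal measure $\nu$ satisfies*
$$\iint\xi(go)\,d\sigma^{*N}(g)\,d\nu(\xi)\ge-\varepsilon N .$$

*Proof.* By (2.3) and the symmetry of $\sigma$, the left side equals $-N\ell(\bar\nu_N)$. Suppose that the assertion is false. Then for every $N$ there is a $p$-conformal measure whose $N$-th average $\lambda_N$ has $\ell(\lambda_N)>\varepsilon$.

Let $\lambda$ be a weak limit point of the $\lambda_N$. It is stationary, because $\sigma*\lambda_N-\lambda_N$ has total variation at most $2/N$. It has drift $\ell(\lambda)\ge\varepsilon$. By Lemma 2.3, Lemma 2.4 and the lower semicontinuity of $J$,
$$\eta\,\ell(\lambda)\le J(\lambda)\le p\,\ell(\lambda).$$
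This contradicts (2.2). ∎

## §3. Concentration of Lipschitz functions

In this section we prove Theorem III. The first step is a reverse Hölder inequality.

**Proposition 3.1.** *There is a $c_2>0$, depending only on $D$ and $p$, such that every bounded $1$-Lipschitz function $\phi$ on $X$ satisfies*
$$\Big(\int_Xe^{p\phi/2}\,d\mu\Big)^2\ge c_2\int_Xe^{p\phi}\,d\mu .$$

*Proof.* Add a constant to $\phi$ so that $\int e^{p\phi}d\mu=1$. For $y\in Y$ define $\xi_y\in\Xi$ by
$$\xi_y(z)=\phi(yz)-\phi(yo).$$
Then $g\xi_y=\xi_{yg^{-1}}$. Let $\nu$ be the image of the measure $e^{p\phi(yo)}dy$ under $y\mapsto\xi_y$. For a continuous function $U$ on $\Xi$, the invariance of $dy$ gives
$$\int U\,d(g\nu)=\int_YU(\xi_y)\,e^{p\phi(ygo)}\,dy=\int U(\xi)\,e^{p\xi(go)}\,d\nu(\xi).$$
Thus $\nu$ is $p$-conformal.

Take $\theta$ from Lemma 1.1, choose $\varepsilon>0$ with $e^{-p\varepsilon/2}>\theta$, and take $N$ from Proposition 2.5. None of these choices depends on $\Gamma$ or $\phi$. The function $\Phi=e^{p\phi/2}$ is a unit vector in $L^2(Y)$. By Jensen's inequality,
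$$\langle\pi(\sigma)^N\Phi,\Phi\rangle=\iint e^{p\xi(go)/2}\,d\sigma^{*N}(g)\,d\nu(\xi)\ge e^{-p\varepsilon N/2}.$$
By Lemma 1.1, the left side is at most $(\int\Phi\,d\mu)^2+\theta^N$. So we may take $c_2=e^{-p\varepsilon N/2}-\theta^N$. ∎

*Proof of Theorem III.* Suppose first that $\phi$ is bounded, and normalize it as above. Let $A_1=\{\Phi\ge\sqrt{c_2}/2\}$. Proposition 3.1 and the Cauchy–Schwarz inequality give
$$\sqrt{c_2}\le\int\Phi\,d\mu\le\tfrac12\sqrt{c_2}+\mu(A_1)^{1/2}.$$
Hence $\mu(A_1)\ge c_2/4$, and $\phi\ge-C$ on $A_1$.

The set $A_2=\{\phi\le m\}$ has measure at least $\frac12$. Fix $L$ with $\theta^L<c_2/8$. Then
$$\langle\pi(\sigma)^L1_{A_1},1_{A_2}\rangle\ge c_2/8-\theta^L>0 .$$
So $d(A_1,A_2)\le L(t+2)$, and therefore $m\ge-C-L(t+2)$. It follows that
$$\int e^{p(\phi-m)}\,d\mu=e^{-pm}\le C .$$

Applying this also to $-\phi$ proves the theorem for bounded $\phi$. In general, truncate $\phi$ at $m\pm T$ and let $T\to\infty$, using monotone convergence. ∎

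**Remark 3.2.** Suppose that $\phi\le T$ on a set of measure $\delta>0$. Then Theorem III gives $\delta e^{p(m-T)}\le C$. Consequently,
$$\int e^{p\phi}\,d\mu\le C\delta^{-1}e^{pT}.$$

## §4. Moment estimates

We now prove the inequality of Theorem I. Let $u$ be the function $\frac1k\log\|F\|^2$, shifted by a constant so that $0$ is a median. Because $\omega$ is invariant,
$$u\circ g+\psi\ \text{ is plurisubharmonic on }D\text{ for every }g\in G. \tag{4.1}$$
This fact and the growth condition (1.4) are the only properties of $u$ that will be used.

Write $u_\pm=\max(\pm u,0)$, and put
$$M_R(z)=\sup_{B(z,R)}u_+,\qquad s(z)=\sup_{B(z,1)}u,\qquad w=\max(1,-s).$$
These are finite Borel functions on $X$. We begin with the positive part of $u$.

**Lemma 4.1.** *For $2\le q<\infty$ and $R\ge1$, we have $\int_XM_R^q\,d\mu\le C_q\,e^{c_1R}$.*

*Proof.* Let $P=\pi(\beta)$ be the operator that averages over unit balls. The ball $B_1$ and the volume form are invariant under scalar rotations. So (4.1), (1.3) and the submean inequality give
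$$u_+\le Pu_++r\quad\text{everywhere}. \tag{4.2}$$

Let $A=\{u>0\}$, so that $\mu(A)\le\frac12$, and let $S=1_AP1_A$. Then $u_+\le Su_++r$. Take $\theta$ from Lemma 1.1, applied to $\beta$. For $v\in L^2(X)$ supported in $A$ we have $|\int v\,d\mu|^2\le\frac12\|v\|_2^2$, and hence
$$|\langle Pv,v\rangle|\le\theta\|v\|_2^2+(1-\theta)\Big|\int v\,d\mu\Big|^2\le\frac{1+\theta}2\,\|v\|_2^2 .$$
Thus the self-adjoint operator $S$ has norm at most $(1+\theta)/2$ on $L^2$. It has norm at most $1$ on $L^\infty$. By interpolation, its norm on $L^q$ is at most
$$\theta_q=\big((1+\theta)/2\big)^{2/q}<1 .$$

By (1.4) and $\Gamma$-invariance, $u_+$ is bounded by a multiple of $1+d(\Gamma o,\cdot)$. So $u_+\in L^q(X)$, by Theorem III. We may therefore take norms in $u_+\le Su_++r$ and conclude that
$$\|u_+\|_q\le r/(1-\theta_q).$$

Finally, (4.2) and Jensen's inequality give
$$M_R(z)^q\le C_q\Big(1+\int_{B(z,R+1)}u_+^q\,\omega^n\Big).$$
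Integrating over $X$ by means of (1.5) proves the lemma. ∎

The negative part is controlled by a Harnack inequality. It is essential that the coefficient of $d$ in the exponent is exactly $1$.

**Lemma 4.2.** *If $z,z'\in D$ and $d=d(z,z')$, then*
$$w(z')\le C\,e^{d}\,\big(1+d+M_{2d+1}(z)+u_-(z)\big).$$

*Proof.* If $d\le1$, then $s(z')\ge u(z)$ and the assertion is clear. So we may assume that $d>1$ and $u(z)>-\infty$. By (4.1) we may also move $z'$ to $o$. The function
$$v(\zeta)=(u+\psi)\big(\zeta z/|z|\big)$$
is then subharmonic on the unit disc. Consider the three radii
$$x_1=\tanh\tfrac12,\qquad x_2=\tanh\tfrac d2=|z|,\qquad x_3=\tanh\tfrac{d+1}2 .$$
By (1.1) and (1.3),
$$v\le s(z')+r\ \text{ on }|\zeta|=x_1,\qquad v\le M_{2d+1}(z)+r(d+1)\ \text{ on }|\zeta|=x_3 .$$
The three circles theorem gives
$$u(z)\le v(x_2)\le\alpha\,s(z')+M_{2d+1}(z)+r(d+1),\qquad \alpha=\frac{\log(x_3/x_2)}{\log(x_3/x_1)} .$$
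The denominator of $\alpha$ is at most $\log(1/x_1)<1$. The numerator is
$$\int_d^{d+1}\frac{dx}{\sinh x}\ge2e^{-d-1}.$$
Solving the inequality for $-s(z')$ proves the lemma. ∎

**Proposition 4.3.** *For $0<p<h$, we have $\int_Xw^p\,d\mu\le C$.*

*Proof.* Choose $p'$ with $p<p'<h$, and define $\varepsilon>0$ by $1+2\varepsilon=p'/p$. Put
$$M^*=\sup_{R=1,2,\dots}e^{-\varepsilon R}M_R .$$
Apply Lemma 4.1 with $q\ge2$ chosen so that $q\varepsilon>c_1$, and sum over $R$. This gives $\|M^*\|_q\le C$. By Lemma 4.2, for all $z$ and $z'$,
$$w(z')\le C\,e^{(1+2\varepsilon)d(z,z')}\,\big(1+M^*(z)+u_-(z)\big). \tag{4.3}$$

Now define the $\Gamma$-invariant function
$$\phi(z)=\sup_{z'\in D}\Big(\frac p{p'}\log w(z')-d(z,z')\Big).$$
We have $u_-=0$ on a set of measure at least $\frac12$, and $M^*\le C$ on a set of measure at least $\frac34$. So (4.3) shows that $\phi\le C$ on a set of measure at least $\frac14$.

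Thus $\phi$ is a supremum of $1$-Lipschitz functions and is finite somewhere. It is therefore finite everywhere and $1$-Lipschitz. Remark 3.2 gives $\int e^{p'\phi}d\mu\le C$. Taking $z'=z$ in the definition of $\phi$, we see that $w^p\le e^{p'\phi}$. ∎

It remains to pass from the local supremum $s$ to $u$ itself. We use the following standard estimate. If $v\le0$ is plurisubharmonic on the interior of $B_4$, and $1\le p<\infty$, then
$$\|v\|_{L^p(B_3)}\le C_p\,\big|\sup\nolimits_{B_1}v\big|. \tag{4.4}$$
Indeed, the functions of this kind with $\sup_{B_1}v=-1$ form a relatively compact subset of $L^p_{\rm loc}$, by [10, Theorems 3.2.12 and 4.1.8]. If the supremum is $0$, then $v=0$ by the maximum principle.

*Proof of the inequality in Theorem I.* For $y\in G$, apply (4.4) to
$$v=u\circ y+\psi-M_4(yo)-4r .$$
By (1.3), $v\le0$ on $B_4$, and $\sup_{B_1}v\ge-w(yo)-M_4(yo)-4r$. Hence
$$\int_{B_3}|u(yz)|^p\,\omega^n\le C\,\big(w(yo)+M_4(yo)\big)^p .$$
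Integrate over $Y$. The left side becomes $\operatorname{vol}(B_3)\,\|u\|_p^p$. The right side is bounded, by Proposition 4.3 and Lemma 4.1. Thus
$$\|u\|_p\le C. \tag{4.5}$$
In particular $|\int u\,d\mu|\le C$. Since $\log\|F\|^2+\kappa(F)=k\,(u-\int u\,d\mu)$, the inequality follows. ∎

The last assertion of Theorem I is proved in Example 6.1.

## §5. Inequalities for degrees

We keep the notation of §4. By the Poincaré–Lelong formula, the volume measure of $\operatorname{div}F$, divided by $k$, is
$$\tau=(\omega+dd^cu)\wedge\omega^{n-1}.$$
Let $\rho(z)=\tau(B(z,2))$ be its local mass.

**Proposition 5.1.** *We have $\tau(X)=\operatorname{vol}(X)$, and $\|\rho\|_p\le C$ for $1\le p<h$.*

*Proof.* Fix a smooth function $\chi\ge0$ that is supported in $B_3$ and equal to $1$ on $B_2$. For $y\in G$,
$$\rho(yo)\le\int_D\chi(y^{-1}z)\,d\tau(z)=\int_D\chi\,\omega^n+\int_D(u\circ y)\,dd^c\chi\wedge\omega^{n-1}.$$
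The mean of the last term over $Y$ is $(\int u\,d\mu)\int dd^c\chi\wedge\omega^{n-1}=0$. So (1.5) gives the first assertion. By Minkowski's inequality, the same formula gives
$$\|\rho\|_p\le C\Big(1+\big\|u-\textstyle\int u\,d\mu\big\|_p\Big)\qquad\text{for every }p\ge1. \tag{5.1}$$
Now apply (4.5). ∎

We also use Lelong's inequality: a divisor with multiplicity $e$ at a point has volume at least $ce$ in the unit ball about that point. The constant is uniform, because $D$ is homogeneous. Therefore
$$\operatorname{mult}_{z'}F\le Ck\,\rho(z)\qquad\text{whenever }d(z,z')\le1. \tag{5.2}$$

*Proof of Theorem II.* We use (1.5) with $\chi$ the characteristic function of $B_1$.

(i) The multiplicity of $F$ equals $m_i$ at almost every point of $Z_i$. Hence, by (5.2) and Proposition 5.1,
$$\sum_im_i^p\deg Z_i=k\int_X(\operatorname{mult}F)^{p-1}\,d\tau\le Ck^p\operatorname{vol}(X)\int_X\rho^{p}\,d\mu\le Ck^p\operatorname{vol}(X).$$

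(ii) A unit ball that meets the preimage of $A$ has its center over $A'$. By Hölder's inequality,
$$\frac{\tau(A)}{\tau(X)}\le C\int_{A'}\rho\,d\mu\le C\,\mu(A')^{1-1/p}.$$

(iii) Let $A$ be the support of $\operatorname{div}F$. Then (ii) shows that $\mu(A')\ge c$. Apply Remark 3.2 to $\phi=d(\cdot,A)$, with $T=1$, and use Markov's inequality. ∎

*Proof of (0.4).* On $D$, the divisor $Z(m,\gamma)$ is the sum of the hyperplane sections $x^\perp$, over the vectors $x\in\gamma+M$ with $Q(x)=m$. By Borcherds' theorem [3, Theorem 13.3], in the form given in [14, Theorem 1.3], the form $\Psi(f)^2$ has weight $c_0(0)$ and divisor $\sum c_\gamma(-m)Z(m,\gamma)$. Under our hypothesis it is holomorphic. Its weight is positive, by (0.3), unless its divisor is zero, in which case there is nothing to prove.

The multiplicity of a component of this divisor is the sum of the coefficients $c_{x+M}(-Q(x))$, over the vectors $x\in M^\sharp$ that define the component. A sum of $p$-th powers of nonnegative numbers is at most the $p$-th power of their sum. So (0.4) follows from Theorem II(i). ∎

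When the height computation of [14, (6.3)] is iterated, one meets integrals of $\log\|F_2\|$ over the divisor of another form $F_1$. For these we obtain an upper bound with no loss in the level.

**Corollary 5.2.** *Let $F_1$ and $F_2$ be nonzero holomorphic modular forms for $\Gamma$, of positive weights $k_1$ and $k_2$. Then*
$$\frac1{k_1\operatorname{vol}(X)}\int_{\operatorname{div}F_1}\log\|F_2\|^2\,\omega^{n-1}\le-\kappa(F_2)+C\,k_2,$$
*where $C$ depends only on $D$.*

*Proof.* Form $\tau$ and $\rho$ from $F_1$, and form $u$ and $M_1$ from $F_2$. Since $h\ge2$, we may use (1.5), Lemma 4.1 and Proposition 5.1 to obtain
$$\frac1{\operatorname{vol}(X)}\int_Xu_+\,d\tau\le C\int_XM_1\,\rho\,d\mu\le C\,\|M_1\|_3\,\|\rho\|_{3/2}\le C .$$
The result follows, because $|\int u\,d\mu|\le C$ and $\tau(X)=\operatorname{vol}(X)$. ∎

## §6. Examples

The first example completes the proof of Theorem I.

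**Example 6.1.** Let $\Gamma$ be the image of $Sp_{2g}(\mathbb Z)$, or the group $\Gamma_M$ for a lattice $M$ of Witt index $2$. Let $F$ be a nonzero cusp form. In the tube domain model, let $z_1=x+iy$ be the variable of the Fourier–Jacobi expansion along a boundary component of maximal dimension. This is a diagonal entry in the Siegel case and an isotropic coordinate in the orthogonal case.

Restrict the remaining coordinates to a small closed ball, and take $0\le x\le1$ and $y\ge y_0$, with $y_0$ large. This region lies in a Siegel set, so it maps to $X$ with bounded multiplicity. On it, $\omega^n$ is comparable to $y^{-h-1}$ times Lebesgue measure, and $\|F\|^2$ is comparable to $|F|^2y^k$.

The Fourier–Jacobi expansion of $F$ has no constant term. Hence $\log\|F\|^2\le-\delta y$ for some $\delta>0$ and all large $y$. The moment of order $h$ is therefore at least a positive multiple of
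$$\int^\infty y^h\,y^{-h-1}\,dy=\infty .$$
For $g=2$ and $F=\Delta_5$, this is the assertion made in the introduction.

Even in the absence of cusps, only finitely many moments can be bounded uniformly.

**Example 6.2.** Let $\Gamma_0$ be cocompact and torsion free, and let $\Gamma$ run through subgroups of finite index tending to infinity. For $k$ a large multiple of $h+1$, the space of forms of weight $k$ for $\Gamma$ has dimension asymptotic to $k^n\operatorname{vol}(X)/n!$. Counting Taylor coefficients, we find a nonzero form with
$$\operatorname{mult}_oF\ge\tfrac12\,k\operatorname{vol}(X)^{1/n}.$$
The image of $B_1$ in $X$ has measure at least $c(\Gamma_0)/\operatorname{vol}(X)$. By (5.2),
$$\|\rho\|_p^p\ge c(\Gamma_0,p)\operatorname{vol}(X)^{p/n-1}.$$
By (5.1), no bound as in Theorem I can hold in this family for $p>n$. For compact quotients of the orthogonal domain, the critical exponent thus lies between $n-1$ and $n$.

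This example does not use the assumption on the rank. It shows, for instance, that on Shimura curves of growing level the conclusion of Theorem I fails for every $p>1$.

## §7. Speculations

We end with three questions that the method leaves open.

First, the tail in Example 6.1 has order $T^{-h}$. One may ask whether the weak type estimate
$$\mu\big\{\,\big|\log\|F\|^2+\kappa(F)\big|>kT\,\big\}\le C\,T^{-h}$$
holds uniformly in $\Gamma$ and $F$. The compactness argument of §2 cannot reach this endpoint.

Second, Example 6.1 limits Theorem I, but it does not limit Theorem II(i). A count of conditions, as in Example 6.2, suggests that the inequality for multiplicities on orthogonal Shimura varieties might persist for all $p<n$.

Finally, applications to heights would benefit from explicit constants. These would require a quantitative form of Proposition 2.5, for which the results of [7] are a natural starting point.
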